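\documentclass[11pt]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[UKenglish]{babel}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\st}{\mathrm{st}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\hofib}{hofib}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
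\newtheorem{example}[theorem]{Example}

\title{The strong homotopy Jacobi identities for Whitehead products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how many of the strong homotopy Jacobi identities the Whitehead product satisfies. On the $n$-fold loop spaces of $p$-local spaces, $n \geqslant 2$, they hold naturally in all arities up to $(p-1)(n-1)+2$, and no natural choice of homotopies makes the next one hold. Integrally the bound is $n+1$. In this range the higher Whitehead maps are Massey products of the resulting structure. The first identity to fail acquires a correction term, which is a sum of Whitehead products with a factor repeated $p$ times.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this paper we decide to what extent the Whitehead product is the bracket of a natural $L_\infty$-structure. We construct the higher brackets, integrally and at each prime, as operations on iterated loop spaces, and we find the exact arity in which they cease to exist.

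The Jacobi identity for Whitehead products was proved in the 1950s by Nakaoka and Toda~\cite{NT}, Uehara and Massey~\cite{UM}, and others. Hardie~\cite{Hardie} found an analogue for products of higher order, whose general theory is due to Porter~\cite{Porter}. Grbi\'c, Simmons and Staniforth~\cite{GSS} placed both identities in a family of relations among higher Whitehead maps in polyhedral products, indexed by the partitions of a finite set. By folding, they obtained further relations with repeated factors. They interpreted these results as integral realisations of the strong homotopy Jacobi identities
\begin{equation}\label{eq:shJ}
\partial \ell_j = \sum_{J \subset \{1,\dots,j\},\ 1<|J|<j} \pm\, \ell_{j-|J|+1} \circ_J \ell_{|J|}
\end{equation}
which define an $L_\infty$-algebra~\cite{LS}. Here $\circ_J$ means that the inner bracket is applied to the variables in $J$. For further work on Whitehead products in polyhedral products, and as higher homotopy operations, see~\cite{PTV} and~\cite{BBS}, respectively.

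All of these relations are equalities of homotopy classes. An $L_\infty$-structure asks for more: each identity must be witnessed by a chosen homotopy $\ell_j$, and that homotopy enters the next identity. Rationally such a structure is provided by Quillen's Lie models~\cite{Quillen}, and its connection with higher Whitehead products is described in~\cite{Allday,BBMM}. There are Lie models in Dwyer's tame homotopy theory~\cite{Dwyer} and, by a theorem of Heuts~\cite{Heuts}, in $v_h$-periodic homotopy theory. The latter use the spectral Lie operad, which Ching~\cite{Ching} constructed on the Goodwillie derivatives of the identity; see also Blans and Heuts~\cite{BH}. Each of these theories discards part of the unstable homotopy type. This leaves the question of whether the Whitehead product satisfies~\eqref{eq:shJ} when nothing is discarded.

We pose the question in the manner of Stasheff's $A_k$-spaces~\cite{Stasheff}. For $n \geqslant 2$, the Whitehead product is induced by a natural map
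\[
\ell_2 \colon S^{n-1} \wedge \Omega^n X \wedge \Omega^n X \longrightarrow \Omega^n X .
\]
A natural $L_k$-structure extends it to operations
\[
\ell_j \colon D^{n(j-1)-1} \wedge (\Omega^n X)^{\wedge j} \longrightarrow \Omega^n X, \qquad 3 \leqslant j \leqslant k,
\]
which are natural in $X$ up to coherent homotopy and whose boundaries are given by~\eqref{eq:shJ}, see Definition~\ref{def:structure}. We ask for coherence of the Jacobi identity only. Coherent symmetry is a separate condition, which Steenrod operations rule out in arity $p$, see Proposition~\ref{prop:symmetric}.

Our main result is Theorem~\ref{thm:main}. Let $R$ be a proper subring of $\Q$, and let $p$ be the least prime which is not invertible in $R$. Then the $n$-fold loop spaces of simply connected $R$-local spaces carry a natural $L_k$-structure if and only if
\begin{equation}\label{eq:bound}
k \leqslant (p-1)(n-1)+2 .
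\end{equation}
The bound is unchanged if only highly connected spaces are considered. In particular, over the integers the identities~\eqref{eq:shJ} hold on $\Omega^n X$ up to arity $n+1$ and fail in arity $n+2$. They hold in every arity only when all primes are inverted.

We relate both sides of the bound to the maps studied in~\cite{GSS}. In Theorem~\ref{thm:massey} we show that, for every natural $L_k$-structure, the $k$-ary higher Whitehead map of spheres is a Massey product, up to a unit. In the first arity beyond~\eqref{eq:bound}, Corollary~\ref{cor:correction} identifies the right-hand side of~\eqref{eq:shJ} with a non-zero sum of folded Whitehead products, in each of which one factor is repeated $p$ times. This resembles the Hall--Witt identity, by which commutators in a group satisfy the Jacobi identity only up to longer commutators with repeated entries. Passing to higher loop spaces delays such corrections but does not remove them.

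The existence part of the main theorem is proved by obstruction theory. We show that the obstructions are cocycles in a form of the Leibniz complex of Loday and Pirashvili~\cite{LP}, which is exact as long as no factor is repeated $p$ times. For the converse, we apply a hypothetical structure to the polyhedral product $(S^a)^N \vee S^n$, given by a simplex and a disjoint vertex. We then use a James--Hopf map for disconnected spaces, of the kind introduced by Caruso, Cohen, May and Taylor~\cite{CCMT}. The number $(p-1)(n-1)$ enters as the homotopy dimension of the configuration space of $p$ points in $\mathbb{R}^n$, as it does in theorems of Borsuk--Ulam type~\cite{BZ}. A related phenomenon, the non-triviality of the cochains of a sphere as a highly commutative algebra, is studied by Heuts and Land~\cite{HL}.

\section{Natural \texorpdfstring{$L_k$}{Lk}-structures}

Throughout, $n \geqslant 2$, $d = n-1$, $[j] = \{1,\dots,j\}$, and $R$ is a subring of $\Q$. Spaces are pointed, and homology has coefficients in $R$ unless stated otherwise. We pass between simplicial sets and compactly generated spaces by realisation and the singular complex, both of which preserve operads and their algebras. We write $S^q_R$ for the $R$-local sphere. An \emph{$R$-cell} of dimension $q$ is a cone on $S^{q-1}_R$, or a wedge summand $S^q_R$.

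Operads without symmetries are formalised by the following notion of Dotsenko and Khoroshkin~\cite{DK}. For a finite ordered set $I$ and a non-empty subset $J$, let $I/J$ be obtained from $I$ by deleting all elements of $J$ but the least.

\begin{definition}
A \emph{shuffle operad} $\cP$ consists of spaces $\cP(I) = \cP(|I|)$, with $\cP(1) = S^0$, and unital and associative compositions
\[
\circ_J \colon \cP(I/J) \wedge \cP(J) \longrightarrow \cP(I).
\]
A \emph{$\cP$-algebra} is a space $Z$ with maps $\cP(I) \wedge Z^{\wedge I} \longrightarrow Z$, under which $\circ_J$ substitutes an operation on the variables in $J$ into the place $\min J$.
\end{definition}

Every symmetric operad has an underlying shuffle operad, which acts on its algebras. The same definitions apply to chain complexes. Let $\cL$ be the underlying shuffle operad of the $L_\infty$-operad over $R$. It is free on generators $\ell_j$, $j \geqslant 2$, of arity $j$ and degree $j-2$, with differential~\eqref{eq:shJ}. Its homology is the operad $\Lie$, concentrated in degree $0$, see~\cite{Fresse}. The module $\Lie(j)$ is free on the $(j-1)!$ left-normed words beginning with any prescribed letter. We denote by $\cL_k$ the suboperad generated by $\ell_2,\dots,\ell_k$.

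We say that a class of arity $j$ and dimension $d(j-1)+s$ has \emph{excess} $s$. The cellular chains, homology and homotopy groups of our operads are regraded by excess. This is done by $d$-fold operadic desuspension, with the signs that this entails.

\begin{definition}\label{def:structure}
Let $2 \leqslant k \leqslant \infty$. An \emph{$L_k$-operad} is a shuffle operad $\cP$ such that $\cP(j)$ is equivalent to a wedge of copies of $S_R^{d(j-1)}$ for $2 \leqslant j \leqslant k$, together with an isomorphism of operads $\widetilde{H}_*(\cP) \cong \Lie$ in arities at most $k$. We write $\ell_2 \in \pi_d \cP(2)$ for the class of the bracket.

A \emph{natural action} of $\cP$ on $\Omega^n$, over a category of spaces, is a functor $\Lambda$ from that category to $\cP$-algebras whose underlying functor is joined to $\Omega^n$ by natural weak equivalences. The action has \emph{bracket} $\lambda \in R$ if $\ell_2$ induces $\lambda$ times the Whitehead product on homotopy groups, up to signs depending only on the degrees. A \emph{natural $L_k$-structure} is a natural action of some $L_k$-operad with bracket $1$.
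\end{definition}

The freedom to replace $\Omega^n$ by an equivalent functor expresses naturality up to coherent homotopy. The freedom in the choice of $\cP$ makes the definition independent of any particular geometric model of~\eqref{eq:shJ}.

\begin{example}\label{ex:cellular}
Suppose that $\cP_k$ is obtained from the trivial operad by freely attaching one $R$-cell $\ell_j$ of dimension $n(j-1)-1$ in each arity $2 \leqslant j \leqslant k$, with cellular boundary~\eqref{eq:shJ}. The cells of $\cP_k(j)$ are indexed by trees, and the cellular chain operad is $\cL_k$. We have $\cL_k(j) = \cL(j)$ for $j \leqslant k$, and $\cP_k(j)$ is simply connected for $j \geqslant 3$. Hence $\cP_k$ is an $L_k$-operad, which we call \emph{cellular}.

An action of $\cP_3$ consists of a bracket and a null-homotopy of its Jacobi sum. The ten composites of these two operations in arity $4$ assemble into a sphere, and an action of $\cP_4$ includes a null-homotopy of this sphere.
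\end{example}

\section{The Whitehead operad}

We first describe all natural operations. Let $\cC$ be the essentially small simplicial category of countable, simply connected, $R$-local Kan complexes, and let $h = \Map_*(S^n_R,-) \simeq \Omega^n$, using a model of $S^n_R$ in $\cC$. Let $\Lambda_0$ be a fibrant replacement of $h$ in the injective model structure on simplicial functors from $\cC$ to pointed simplicial sets, see~\cite[A.3.3.2]{Lurie}. All objects of this model category are cofibrant.

\begin{definition}
The \emph{Whitehead operad} is the symmetric operad $W$ with $W(1) = S^0$ and $W(j) = \Map_*(\Lambda_0^{\wedge j},\Lambda_0)$ for $j \geqslant 2$.
\end{definition}

If $X$ is any simply connected $R$-local Kan complex, then each countable subcomplex of $X$ lies in a subcomplex belonging to $\cC$. The colimit of $\Lambda_0(C)$ over all maps $C \longrightarrow X$ with $C \in \cC$ is therefore countably filtered. It is a $W$-algebra naturally equivalent to $\Omega^n X$. Thus a map of shuffle operads $\cP \longrightarrow W$ gives a natural action over all simply connected $R$-local spaces.

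The functor $h^{\wedge j}$ is the total cofibre of the cube $I \mapsto (h^I)_+$, $I \subseteq [j]$. By the Yoneda lemma, $W(j)$ is the total homotopy fibre of the cube of spaces $\Omega^n \bigvee_I S^n_R$ and collapse maps. In particular it is a loop space. As the cube is split, $\pi_q W(j)$ is the subgroup of $\pi_{q+n}(\bigvee_{[j]} S^n) \otimes R$ killed by all the collapse maps. Hilton's theorem~\cite{Hilton} gives
\begin{equation}\label{eq:hilton}
\pi_q W(j) \cong \bigoplus_w \pi_{q+n}(S^{d|w|+1}) \otimes R
\end{equation}
where $w$ runs over the basic products which involve all $j$ letters, and $|w|$ is the length of $w$. We write $W_s(j)$ for the homotopy group of excess $s$.

The group $W_0(2) \cong R$ is generated by the Whitehead product, which we denote by $\beta$. To describe it as an operation, let $G$ be a loop group of $X$. The commutator $G \wedge G \longrightarrow G$ gives a map $\Omega^d G \wedge \Omega^d G \longrightarrow \Omega^{2d} G$, whose adjoint $S^d \wedge \Omega^d G \wedge \Omega^d G \longrightarrow \Omega^d G$ represents $\pm\beta$. Hence $\beta$ induces the Samelson product, and so the Whitehead product, on all homotopy groups, up to sign. By anticommutativity and the Jacobi identity, $\beta$ defines a map of symmetric operads $\Lie \longrightarrow W_0$.

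Products with repeated factors are obtained by folding. Let $\alpha = (\alpha_1,\dots,\alpha_j)$ be a sequence of positive integers with sum $|\alpha|$, and let $\Sigma_\alpha = \prod \Sigma_{\alpha_i}$. Precomposition with the diagonals $\Lambda_0 \longrightarrow \Lambda_0^{\wedge \alpha_i}$ gives a map $W(|\alpha|) \longrightarrow W(j)$, which corresponds to the fold map of wedges of spheres. It induces a map from the coinvariants
\[
\Lie_\alpha = \left( \Lie(|\alpha|) \otimes \mathrm{sgn}^{\otimes d} \right)_{\Sigma_\alpha}
\]
to $\pi_{d(|\alpha|-1)} W(j)$. We write $\pi^{\st}_t$ for the stable stems.

\begin{proposition}\label{prop:W}
For $s \leqslant j-2$, composing folded products with maps between spheres gives an isomorphism
\begin{equation}\label{eq:W}
\bigoplus_\alpha \Lie_\alpha \otimes\, \pi^{\st}_{s-d(|\alpha|-j)} \cong W_s(j).
\end{equation}
Substituting $w \otimes \sigma$ into $\beta$ brackets the word $w$ with a new letter. Substituting $\beta$ into the $i$th input of $w \otimes \sigma$ replaces the $i$th letter of $w$ by a bracket if $\alpha_i = 1$, and gives zero if $\alpha_i \geqslant 2$.
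\end{proposition}

\begin{proof}
A basic product of multidegree $\alpha$ contributes to~\eqref{eq:hilton} in the stem $t = s-d(|\alpha|-j)$. Since $t \leqslant j-2 \leqslant d(|\alpha|-1)-1$, this stem is stable, and all its elements desuspend to $S^{d(|\alpha|-1)}$. This defines the map in~\eqref{eq:W}.

If $t \geqslant 0$, then $|\alpha| \leqslant 2j-2$, so that $\alpha_i = 1$ for some $i$. The group $\Sigma_\alpha$ freely permutes the left-normed words beginning with the $i$th letter. Hence $\Lie_\alpha$ is free of rank $(|\alpha|-1)!/\prod \alpha_l!$, and it embeds in the tensor algebra $H_*(\Omega \bigvee S^n)$. By Witt's formula this rank is the number of basic products of multidegree $\alpha$. By Hilton's theorem these span a direct summand of the tensor algebra. They therefore form a basis of $\Lie_\alpha$, and~\eqref{eq:W} follows from~\eqref{eq:hilton}.

The first two composition rules follow from associativity in $W$. If $\alpha_i \geqslant 2$, the composite factors through the diagonal $S^d \longrightarrow (S^d)^{\wedge \alpha_i}$ of the sphere parametrising $\beta$. This map is null-homotopic since $d \geqslant 1$.
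\end{proof}

Nothing is gained by restricting to highly connected spaces.

\begin{lemma}\label{lem:extend}
Let $r \geqslant 1$. A natural action of an $L_k$-operad over $r$-connected $R$-local spaces extends, up to equivalence, to simply connected $R$-local spaces. It has bracket $\lambda$ for some $\lambda \in R$.
\end{lemma}

\begin{proof}
Recall Goodwillie's constructions~\cite{Goodwillie}
\[
\mathrm{T}_m \Lambda(X) = \holim_{\emptyset \neq I \subseteq [m+1]} \Lambda(X \ast I), \qquad \mathrm{P}_m \Lambda = \colim_i \mathrm{T}_m^i \Lambda .
\]
Taking the join with a non-empty finite set preserves $R$-locality and raises connectivity. So $\mathrm{T}_m^i \Lambda(X)$ is defined for every simply connected $R$-local $X$ once $i \geqslant r$. Homotopy limits and sequential colimits of $\cP$-algebras are $\cP$-algebras. The Taylor tower of the identity converges on simply connected spaces, and hence $\holim_m \mathrm{P}_m \Lambda \simeq \Omega^n$ is the required extension. By the Yoneda lemma, $\ell_2$ acts on it by an element $\lambda\beta$ of $W_0(2)$.
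\end{proof}

The next observation explains the use of shuffle operads. It is not needed later.

\begin{proposition}\label{prop:symmetric}
Suppose that a natural $L_k$-structure is given by the action of a symmetric operad $\cP$. If the prime $p$ is not invertible in $R$, then $k<p$.
\end{proposition}

\begin{proof}
Suppose that $k \geqslant p$. Let $\partial_p$ be the $p$th derivative of the identity, a wedge of spheres of dimension $1-p$, and let $V$ be the reduced standard representation of $\Sigma_p$. The action and multilinearisation give equivariant maps $\cP(p) \longrightarrow W(p) \longrightarrow \Omega^\infty(\partial_p \wedge S^{nV})_R$. Both are isomorphisms in excess $0$, see~\cite{AK} for the second. Therefore $\Sigma^\infty \cP(p) \simeq (\partial_p \wedge S^{nV})_R$.

The spectrum $\Sigma\partial_p$ is dual to the unreduced suspension of the poset of proper non-trivial partitions of $[p]$, see~\cite{AM}. The cyclic group $C_p$ acts freely on this poset and on $V \setminus 0$. So in high degrees the Borel cohomology of $\cP(p)$ agrees with $\Sigma^{-1}H^*(BC_p;\F_p)$ as a module over the Steenrod algebra. In that module the $p$th power operation violates instability, which is impossible for a space.
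\end{proof}

\section{The higher Whitehead map}\label{sec:hw}

In this section $k = N+1$, and $\Lambda$ is a natural action of an $L_k$-operad $\cP$ with bracket $\lambda$. We extend $\Lambda$ to all spaces by first taking the universal cover of the base component and then localising. We also arrange that its values are Kan complexes. Thus $\pi_q \Lambda X = \pi_{q+n}(X) \otimes R$. Since $n \geqslant 2$ and $R$ is flat, $\Lambda$ preserves homotopy pullbacks.

Fix integers $a_0,\dots,a_N \geqslant n$ with sum $a$. Let $b_i = a_i-1$, and for a set of indices $I$ write $a_I = \sum_{i \in I} a_i$ and $b_I = \sum_{i \in I} b_i$.

\subsection{Defining systems}

A \emph{graded algebra} is a family of spaces $A(I)$, $\emptyset \neq I \subseteq \{0,\dots,N\}$, with unital and associative operations
\[
\cP(r) \wedge A(I_1) \wedge \cdots \wedge A(I_r) \longrightarrow A(I)
\]
for all partitions $I = I_1 \sqcup \cdots \sqcup I_r$, the blocks being ordered by their least elements. A $\cP$-algebra defines a constant graded algebra. The free graded algebra $\T E$ on a family $E$ is given in degree $I$ by the wedge of the spaces $\cP(r) \wedge E(I_1) \wedge \cdots \wedge E(I_r)$. Let $A_\bullet = \T^{\bullet+1} A$ be the bar resolution. Its realisation $\widetilde{A}$ is equivalent to $A$.

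\begin{definition}
A \emph{defining system} in a space $X$ is a map of graded algebras $A \longrightarrow \Lambda X$, where $A(\{i\}) = S^{a_i-n}$ and $A(I)$ is contractible for $2 \leqslant |I| \leqslant N$. Let $Q \subseteq \widetilde{A}(\{0,\dots,N\})$ be the subspace on which the outermost operation has arity at least $2$. The \emph{Massey product} of the system is the induced map $Q \longrightarrow \Lambda X$.
\end{definition}

The space $Q$ is assembled from all brackets of the given classes and of the chosen null-homotopies. We show below that it is a sphere.

\begin{example}\label{ex:fatwedge}
Let $X = FW(S^{a_0},\dots,S^{a_N})$ be the fat wedge. For a proper subset $J$ of the indices let $X_J = \prod_{i \in J} S^{a_i}$, and let $X_{\{0,\dots,N\}} = X$. Define $C(I)$ as the total homotopy fibre of the cube $J \mapsto \Lambda X_J$, $J \subseteq I$, formed with the projections. A point of $C(I)$ is a family of maps
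\[
\gamma_J \colon [0,1]^{I \setminus J} \longrightarrow \Lambda X_J
\]
such that $\gamma_{J \setminus i}$ is the projection of $\gamma_J$ where $t_i = 0$, and is the basepoint where $t_i = 1$. An operation $\theta \in \cP(r)$ sends points $\gamma^l \in C(I_l)$ to the family $\theta(\gamma^1_{J \cap I_1},\dots,\gamma^r_{J \cap I_r})$, evaluated in $\Lambda X_J$. This makes $C$ a graded algebra mapping to $\Lambda X$.

Since $\Lambda$ preserves products up to equivalence, $C(I)$ is contractible for $2 \leqslant |I| \leqslant N$. Choose maps $S^{a_i-n} \longrightarrow C(\{i\})$ representing the identity of $S^{a_i}$. Replacing each $C(\{i\})$ by this sphere gives the \emph{canonical defining system} $A$ in the fat wedge.
\end{example}

From now on $A$ is this system, and $B = S^{a_1} \times \cdots \times S^{a_N}$. For $I \subseteq [N]$, let $U(I)$ be the realisation of the simplicial space
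\[
U(I)_q = \bigvee_{I = I_1 \sqcup \cdots \sqcup I_r} \cP(r+1) \wedge (\T^q A)(I_1) \wedge \cdots \wedge (\T^q A)(I_r),
\]
in which the first input of the operation is left free. This is the part of degree $I \cup \{0\}$ in the algebra obtained from the restriction of $A_q$ to $[N]$ by freely adjoining $S^0$ in degree $\{0\}$. We have $U(\emptyset) = S^0$. Substitution into the free input gives associative products $U(I) \wedge U(J) \longrightarrow U(I \sqcup J)$ for disjoint $I$ and $J$.

\begin{lemma}\label{lem:U}
There are equivalences $Q \simeq S_R^{a-n-1}$ and $U(I) \simeq S_R^{b_I}$ for $I \neq \emptyset$. The products $U(I) \wedge U(J) \longrightarrow U(I \sqcup J)$ are equivalences.
\end{lemma}

\begin{proof}
Neither $Q$ nor $U$ involves $A(\{0,\dots,N\})$, so we may replace this space by a point. All Lie and associative algebras below are considered in square-free multidegrees only. Then $\mathfrak{a} = \Sigma^d \widetilde{H}_*(A)$ is the abelian Lie algebra with generators of degrees $b_0,\dots,b_N$. By the K\"unneth theorem, $\mathfrak{g}_\bullet = \Sigma^d \widetilde{H}_*(A_\bullet)$ is its bar resolution by free Lie algebras.

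The space $U(I)_q$ is equivalent to a wedge of copies of $S_R^{b_I}$. The basis of left-normed words identifies its homology with the part of degree $I$ of the enveloping algebra of $\mathfrak{g}_q$. By the Poincar\'e--Birkhoff--Witt theorem, this has a natural finite filtration whose quotients are sums of modules $\mathfrak{g}_q(I_1) \otimes \cdots \otimes \mathfrak{g}_q(I_r)$. By the Eilenberg--Zilber theorem, $\widetilde{H}_*(U_\bullet)$ is therefore a resolution of the enveloping algebra of $\mathfrak{a}$ in the degrees $I \subseteq [N]$. That algebra is free of rank one in each such degree, and its products are isomorphisms. This proves the claims about $U$.

Similarly, $Q_q$ is equivalent to a wedge of $R$-local spheres of dimension $a-n(N+1)+dN$. Its homology is the module of decomposables of $\mathfrak{g}_q$ in the top multidegree. In that multidegree $\mathfrak{g}_\bullet$ is acyclic. The $q$th homology of the indecomposables is the Lie algebra homology $H_{q+1}(\mathfrak{a})$, which in this multidegree is $R$ for $q = N$ and zero otherwise. So the decomposables have homology $R$, in simplicial degree $N-1$. The total dimension is $a-n-1$.
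\end{proof}

\subsection{Modules}

A \emph{module} is a family of spaces $Z(I)$, $I \subseteq [N]$, with unital and associative maps $Z(I) \wedge U(J) \longrightarrow Z(I \sqcup J)$. We work in the $\infty$-category of modules, where equivalences, limits and colimits are determined degreewise. The free module on a space $E$ in degree $I$ has value $E \wedge U(J \setminus I)$ in each degree $J \supseteq I$, and is a point in all other degrees. Let $u_i \in \pi_{b_i} U(\{i\})$ be the generator given by $\ell_2$, and let $\overline{U} \subseteq U$ be the submodule supported in non-empty degrees.

\begin{lemma}\label{lem:K}
There is an equivalence $K \longrightarrow \overline{U}$, where $K$ is built from one free $R$-cell $e_I$ of dimension $a_I-1$ in each non-empty degree $I$. The cell $e_{\{i\}}$ is a sphere mapping to $u_i$. For $|I| \geqslant 2$ and $i \in I$, the incidence number of $e_I$ on $e_{I \setminus i}\, u_i$ is a unit.
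\end{lemma}

\begin{proof}
Let $|I| \geqslant 2$, and suppose that the cells $e_J$ have been attached for $|J|<|I|$. By Lemma~\ref{lem:U}, the space constructed so far in degree $I$ has one $R$-cell of dimension $b_I+|J|-1$ for each non-empty $J \subsetneq I$. Augment its cellular chain complex by $\widetilde{H}_*U(I)$. The result has one generator for each proper subset of $I$. Its incidence numbers are units on faces of codimension one, and zero otherwise.

Since the differential squares to zero, rescaling the generators in order of increasing $|J|$ identifies this complex with the augmented chain complex of the boundary of the simplex on $I$. Hence the map to $U(I)$ has relative homology $R$, concentrated in dimension $b_I+|I|-1 = a_I-1$. Both spaces are simply connected, so the relative Hurewicz theorem provides the cell $e_I$.
\end{proof}

Let $K^+$ be the cofibre of $K \longrightarrow U$. It has one free cell of dimension $a_I$ for each $I \subseteq [N]$, and it is equivalent to the module $S^0$ concentrated in degree $\emptyset$.

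Let $X'$ be a space containing $B$ as a retract, and put
\[
\Phi = \hofib(\Lambda X' \longrightarrow \Lambda B).
\]
The constant family with value $\Phi$ is a module. Indeed, a point of $U(I)_q$ gives an operation whose other inputs lie in $\Lambda B$, and we apply it both to the point of $\Lambda X'$ and to the path in $\Lambda B$.

Let $G$ be a loop group of $B$. Taking the fibre $F$ of the retraction identifies the $\infty$-category of such spaces $X'$ with that of pointed $G$-spaces. We thus obtain a functor $F \mapsto \Phi(F)$ from pointed $G$-spaces to modules. The underlying space of $\Phi(F)$ is naturally $\Lambda F$, so $\Phi$ preserves finite limits.

Let $\F$ be a residue field of $R$, and write $\F[G]$ for the ring spectrum $H\F \wedge G_+$. For an $\F[G]$-module spectrum $M$, the modules $\Phi(\Omega^\infty \Sigma^{n+j} M)$, $j \geqslant 0$, form a spectrum object $\Phi M$ with underlying spectrum $M$. We define
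\[
\Gamma(M) = \map(K^+,\Phi M).
\]
This mapping spectrum has a natural finite filtration with quotients $\bigvee_{|I|=j} \Sigma^{-a_I} M$. The functor $\Gamma$ is therefore exact and preserves arbitrary wedges.

To compute it we identify the action of $u_i$. The homology of $G$ is the tensor product of the tensor algebras on the spherical classes $x_i \in H_{b_i}(G)$, $i \in [N]$. For $q \geqslant 2$, the fibre of $B \vee S^q \longrightarrow B$ is the free $G$-space $S^q \wedge G_+$. Let $\xi_i \in \pi_{q+b_i}(S^q \wedge G_+)$ be the lift of the Whitehead product of the inclusions of $S^q$ and $S^{a_i}$. Let $\eta \colon G_+ \longrightarrow \Omega^q(S^q \wedge G_+)$ be the unit.

\begin{lemma}\label{lem:holonomy}
Up to sign, $\xi_i$ is adjoint to the map $g \mapsto \eta(g)\eta(1)^{-1}$ on the sphere $S^{b_i}$ in $G$, and has Hurewicz image $\Sigma^q x_i$. Consequently $u_i$ acts on $\pi_* M$ as $\pm\lambda x_i$.
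\end{lemma}

\begin{proof}
By naturality, we may take $B = S^{a_i}$ for the first statement. The inclusion $B \vee S^q \longrightarrow B \times S^q$ induces the collapse $S^q \wedge G_+ \longrightarrow S^q$ on fibres. Hence $\xi_i$ generates the kernel of this collapse on $\pi_{q+b_i}$. By the James splitting, $S^q \wedge G_+ \simeq \bigvee_{j \geqslant 0} S^{q+jb_i}$, so the Hurewicz map identifies this kernel with $H_{q+b_i}(S^q \wedge G_+;\Z)$. The adjoint of the stated map lies in the kernel and has Hurewicz image $\pm\Sigma^q x_i$.

After suspending $M$, a homotopy class $z$ is represented by a $G$-map $S^q \wedge G_+ \longrightarrow \Omega^\infty M$ with $q \geqslant n$. The class $u_i$ acts by $\pm\lambda$ times the Whitehead product, so it sends $z$ to the image of $\pm\lambda\xi_i$. The $G$-map factors through $\Omega^\infty \Sigma^q \F[G]$, so this image is $\pm\lambda x_i z$.
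\end{proof}

\begin{proposition}\label{prop:koszul}
If $\lambda \neq 0$ in $\F$, then $\pi_* \Gamma(\F[G])$ is concentrated in degree $-a_{[N]}$.
\end{proposition}

\begin{proof}
The first page of the spectral sequence of the filtration has a basis of pairs $(I,x^\gamma)$, where $I \subseteq [N]$ and $x^\gamma$ is a monomial. By Lemmas~\ref{lem:K} and~\ref{lem:holonomy}, the differential sends $(I,x^\gamma)$ to a sum of non-zero multiples of the pairs $(I \cup \{i\}, x_i x^\gamma)$, $i \notin I$.

This complex splits according to the vector $\nu$ obtained by subtracting the indicator vector of $I$ from $\gamma$. If $\nu_i \geqslant 0$ for some $i$, then the corresponding summand is the cone of an isomorphism from the terms with $i \notin I$ to those with $i \in I$, and is exact. The only remaining summand is spanned by $([N],1)$.
\end{proof}

\subsection{Identification of the Massey product}

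The higher Whitehead map of the identity maps of the spheres $S^{a_i}$ is the attaching map $h_w \colon S^{a-1} \longrightarrow FW(S^{a_0},\dots,S^{a_N})$ of the top cell of their product, see~\cite{Hardie,Porter,GSS}.

\begin{theorem}\label{thm:massey}
For every natural $L_{N+1}$-structure, the Massey product of the canonical defining system in $FW(S^{a_0},\dots,S^{a_N})$ is $c\, h_w$, where $c$ is a unit of $R$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:U}, the Massey product is an element of $\pi_{a-1}(X) \otimes R$. It factors through the total fibre $C(\{0,\dots,N\})$, whose analogue for the product of the spheres is contractible. It therefore vanishes in the product, and so equals $c\, h_w$ for some $c \in R$. Suppose that $c$ vanishes in a residue field $\F$ of $R$.

Let $F$ be the fibre of the projection $X \longrightarrow B$, and let $M = \Sigma^{-n} H\F \wedge F$. We have $F \simeq S^{a_0} \wedge F'_+$, where $F'$ is the homotopy fibre of $FW(S^{a_1},\dots,S^{a_N}) \longrightarrow B$. The cells of this smaller fat wedge give a finite filtration of $M$ with quotients $\Sigma^{a_0-n+a_I}\F[G]$, $I \subsetneq [N]$. By Proposition~\ref{prop:koszul}, $\pi_{a_0-n}\Gamma(M) = 0$.

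Define a module $Z$ by $Z([N]) = Q$, and $Z(I) = \widetilde{A}(I \cup \{0\})$ otherwise. In the notation of Example~\ref{ex:fatwedge}, the assignment $\gamma \mapsto (\gamma_{I \cup \{0\}},\gamma_I)$ gives a module map $Z \longrightarrow \Phi(F)$. Compose it with the map $\Phi(F) \longrightarrow \Phi(\Omega^\infty\Sigma^n M)$ induced by the Hurewicz map. The class $h_w$ lifts uniquely to $F$, so on $Q$ the composite represents $c$ times an element of $\pi_*M$, which is zero.

The composite therefore extends over the module obtained by coning off $Q$. This module is contractible in all non-empty degrees, so it is equivalent to $\Sigma^{a_0-n}K^+$. Hence the non-zero class of $S^{a_0}$ in $\pi_{a_0-n}M$ lifts to $\pi_{a_0-n}\Gamma(M) = 0$, a contradiction.
\end{proof}

By naturality, every element of a higher Whitehead product of $N+1$ homotopy classes of dimensions at least $n$, in any simply connected $R$-local space, is a Massey product up to a unit.

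\section{Relations}

We now state which of the identities~\eqref{eq:shJ} can be realised.

\begin{theorem}\label{thm:main}
Let $n \geqslant 2$, $k \geqslant 2$ and $r \geqslant 1$. Let $R$ be a proper subring of $\Q$, and let $p$ be the least prime which is not invertible in $R$. There is a natural $L_k$-structure on $\Omega^n$ over $r$-connected $R$-local spaces if and only if
\[
k \leqslant (p-1)(n-1)+2.
\]
In that case the operad can be chosen to be cellular. For $R = \Q$ there is a natural $L_\infty$-structure.
\end{theorem}

The proof occupies Section~\ref{sec:proof}. It also shows what replaces the first identity that fails.

\begin{corollary}\label{cor:correction}
Let $k = (p-1)(n-1)+3$. There is a natural $L_{k-1}$-structure, given by a cellular operad $\cP_{k-1}$, and a class $z \in \pi_{n(k-1)-2}\cP_{k-1}(k)$ whose Hurewicz image is the right-hand side of~\eqref{eq:shJ} for $j = k$, with the following property. For all simply connected $R$-local $X$ and all $f_1,\dots,f_k \in \pi_n(X)$,
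\[
z(f_1,\dots,f_k) = \sum_{i=1}^k w_i(f_1,\dots,f_k)
\]
in $\pi_{nk-2}(X)$. Here $w_i$ is a fixed $R$-linear combination of iterated Whitehead products in which $f_i$ occurs $p$ times and every other $f_l$ occurs once. The sum is non-zero for the inclusions of the summands of $\bigvee_{[k]} S^n_R$.
\end{corollary}

Over the integers, rescaling the bracket does not help.

\begin{corollary}\label{cor:integral}
Let $R = \Z$. For all $n \geqslant 2$ and $r \geqslant 1$, every natural action of an $L_\infty$-operad on $\Omega^n$ over $r$-connected spaces has bracket $0$.
\end{corollary}

\begin{example}
We spell out the case of double loop spaces.
\begin{enumerate}[(i)]
\item Let $R = \Z$. The Jacobi identity on $\Omega^2 X$ has a natural null-homotopy, but no natural null-homotopy satisfies the identity of arity $4$. The correction term lies in $\pi_6$, and is a sum of Whitehead products of length $5$ in four classes of $\pi_2$.
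\item Let $R = \Z_{(p)}$. The identities hold on $\Omega^2 X$ up to arity $p+1$. In arity $p+2$ the correction term is a sum of Whitehead products of length $2p+1$.
\end{enumerate}
\end{example}

\section{Proof of main theorem}\label{sec:proof}

The two implications of Theorem~\ref{thm:main} are proved separately. For existence, we build a cellular operad and a map from it to $W$, one cell at a time. The obstruction to adding $\ell_k$ lies in $W_{k-3}(k)$. Its multilinear part is removed by the choice of attaching map. The rest is a cocycle, and is removed by changing $\ell_{k-1}$.

For non-existence, we use a James--Hopf map to transport the module map $K \longrightarrow \Phi(S^n \wedge G_+)$ to the chains on a labelled configuration space. If $N$ is large, Proposition~\ref{prop:koszul} forces the result to extend over $U$. A direct calculation shows that it does not.

\subsection{The complex of folded products}

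For $j \geqslant 3$, the terms of $\partial\ell_{j+1}$ which contain $\ell_j$ add up to $\pm\delta\ell_j$. Here $\delta = \sum_{l=1}^{j+1} (-1)^l \delta_l$, and
\begin{equation}\label{eq:delta}
\begin{split}
(\delta_l f)(x_1,\dots,x_{j+1}) ={}& [f(x_1,\dots,\widehat{x}_l,\dots,x_{j+1}),x_l] \\
&- \sum_{i<l} f(x_1,\dots,x_{i-1},[x_i,x_l],x_{i+1},\dots,\widehat{x}_l,\dots,x_{j+1}).
\end{split}
\end{equation}
The same formula defines $\delta$ on the homotopy groups of $W$ and of cellular $L_k$-operads, graded by excess.

Let $m = (m_1,\dots,m_t)$, with $t \geqslant 1$ and all $m_i \geqslant 2$. Let $Y$ be a set of $\sum m_i$ letters, on which $\Sigma_m = \prod \Sigma_{m_i}$ acts. For each way of marking $t$ of the places $1,\dots,j$, take the module of multilinear Lie polynomials in the letters of $Y$ and the letters $x_i$ with $i$ unmarked. Let $\cD^j$ be the direct sum of these modules.

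We define $\delta \colon \cD^j \longrightarrow \cD^{j+1}$ by~\eqref{eq:delta}, with $i$ and $l$ restricted to unmarked places. The term $\delta_l f$ uses the component of $f$ for the marking obtained by deleting the place $l$. The Jacobi identity gives $\delta^2 = 0$, as it does for the Leibniz complex.

\begin{lemma}\label{lem:exact}
The complex $\cD$ is contractible.
\end{lemma}

\begin{proof}
Since $\cD$ consists of free modules over a principal ideal domain, it suffices to prove exactness. Filter $\cD$ by the number of unmarked places after the first marked place. This filtration is finite in each degree. In the associated graded complex, only the places $l$ before the first mark contribute to $\delta$. We may therefore fix the pattern of places from the first mark onwards, and add the letters occurring there to $Y$. It remains to contract the complex whose $q$th term, $q \geqslant 0$, consists of the multilinear Lie polynomials in $Y \cup \{x_1,\dots,x_q\}$.

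Choose $y_0 \in Y$, and use the basis of left-normed words beginning with $y_0$. Omitting $y_0$, we write these as associative words. Bracketing with $x_l$ then appends $x_l$, and $[x_i,x_l]$ stands for $x_ix_l-x_lx_i$.

Define $\pi$ on a word of degree $q+1$ as follows. If $x_{q+1}$ is the leftmost $x$-letter and is not immediately followed by a letter of $Y$, delete it. Otherwise send the word to zero. On degree $0$ let $\pi = 0$. We claim that, on degree $q$,
\begin{equation}\label{eq:extra}
\pi\delta_l = \delta_l\pi \quad \text{for } l \leqslant q, \qquad \pi\delta_{q+1} = 1.
\end{equation}
For $l \leqslant q$, the map $\delta_l$ inserts an $x$-letter either at the end of the word, or next to an $x$-letter other than the one of largest index. Neither insertion affects the condition defining $\pi$, which proves the first formula.

For the second, put $x = x_{q+1}$, and write a word as $f = uv$, where $u$ is the longest initial segment consisting of letters of $Y$. Replacing each letter $y$ of $f$ in turn by $yx-xy$ and summing gives $fx-xf$. Hence $\delta_{q+1}f$ is $xf$ plus the sum of these replacements over the letters of $Y$ alone. The letters of $u$ contribute $uxv-xf$. In the terms contributed by $v$, the letter $x$ is not the leftmost $x$-letter. So $\pi\delta_{q+1}f = \pi(uxv) = f$.

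By~\eqref{eq:extra}, the maps $(-1)^q\pi$ on degree $q$ form a contracting homotopy.
\end{proof}

The \emph{type} of a multidegree $\alpha$ is the sequence of its entries greater than $1$, in order. The summand of~\eqref{eq:W} of empty type is called \emph{multilinear}.

\begin{lemma}\label{lem:exactW}
Let $s \leqslant j-3$. The maps
\[
W_s(j-1) \xrightarrow{\ \delta\ } W_s(j) \xrightarrow{\ \delta\ } W_s(j+1)
\]
preserve types. The sequence is exact in each non-empty type $m$ for which the order of $\Sigma_m$ is invertible in $R$.
\end{lemma}

\begin{proof}
Mark the places of the repeated letters. By Proposition~\ref{prop:W}, composition with $\beta$ only inserts unmarked places, and substitution into a marked place gives zero. The order of the marked places is preserved, so the sign twist which they contribute is the same in all arities. The part of type $m$ is therefore a segment of the complex
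\[
\left( \cD \otimes \mathrm{sgn}^{\otimes d} \right)_{\Sigma_m} \otimes \pi^{\st}_{s-d\sum(m_i-1)} .
\]
If the order of $\Sigma_m$ is invertible, the coinvariants form a direct summand of $\cD$, and Lemma~\ref{lem:exact} applies.
\end{proof}

\subsection{Construction of the higher brackets}

\begin{proposition}\label{prop:step}
Let $k \geqslant 4$, let $\cP$ be a cellular $L_{k-1}$-operad, and let $\varphi \colon \cP \longrightarrow W$ be a map of shuffle operads with $\varphi(\ell_2) = \beta$. There is a class $z \in \pi_*\cP(k)$ of excess $k-3$, with Hurewicz image $\partial\ell_k$, for which the following holds. After changing $\varphi$ on the cell $\ell_{k-1}$, the class $\varphi(z)$ has non-zero components only in types $m$ for which the order of $\Sigma_m$ is not invertible in $R$.
\end{proposition}

\begin{proof}
For $j \in \{k,k+1\}$, let $V_j \subseteq \cP(j)$ be the wedge of the $(j-1)!$ spheres given by the left-normed composites of $\ell_2$. The cellular chain complex of $\cP(j)$ is $\cL_{k-1}(j)$, which agrees with $\cL(j)$ in excess at most $k-3$. Hence the simply connected pair $(\cP(j),V_j)$ has no homology in excess less than $k-3$, and its Hurewicz map is an isomorphism in excess $k-3$.

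In excess at most $k-3 \leqslant d(j-1)-2$, the homotopy groups of $V_j$ are stable. By Proposition~\ref{prop:W}, $\varphi$ maps them isomorphically onto the multilinear summand of the homotopy groups of $W(j)$.

In particular, $\pi_*V_k \longrightarrow \pi_*\cP(k)$ is injective in excess $k-4$. So $\pi_*\cP(k) \longrightarrow \pi_*(\cP(k),V_k)$ is surjective in excess $k-3$, and there is a class $z$ with Hurewicz image $\partial\ell_k$. Adding an element of $\pi_*V_k$ to $z$, we arrange that the multilinear component of $\varphi(z)$ vanishes.

We next show that $\delta\varphi(z) = 0$. Write $\partial\ell_{k+1} = \pm\delta\ell_k+\epsilon$, where $\epsilon \in \cL_{k-1}(k+1)$. Since $\partial^2 = 0$, we have $\delta\partial\ell_k = \mp\partial\epsilon$. So $\delta z$ has zero Hurewicz image in $\cP(k+1)$, and therefore comes from $V_{k+1}$. It follows that $\delta\varphi(z) = \varphi(\delta z)$ is multilinear. Its multilinear component is zero because $\delta$ preserves types, and so $\delta\varphi(z) = 0$.

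By Lemma~\ref{lem:exactW}, there is $f \in W_{k-3}(k-1)$ such that $\varphi(z)-\delta f$ has only components of the stated types. The cell $\ell_{k-1}$ has excess $k-3$ and is freely attached, so we may change $\varphi$ on it by $\pm f$. In $\cP(k)$ this affects only the composites of $\ell_{k-1}$ with one copy of $\ell_2$, and these are cells of top dimension. On each of them, $\varphi$ changes by the corresponding composite of $\pm f$ with $\beta$. The degrees of $z$ on these cells are the coefficients in~\eqref{eq:shJ}. Thus $\varphi(z)$ changes by $\pm\delta f$, and the appropriate choice of sign completes the proof.
\end{proof}

\subsection{The James--Hopf map}

Let $p$ be a prime. In this subsection homology has coefficients in $\F_p$. Let $\Conf_p$ be the space of ordered configurations of $p$ points in $\mathbb{R}^n$, and put
\[
D_pY = (\Conf_p)_+ \wedge_{\Sigma_p} Y^{\wedge p}.
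\]
Let $C_nY$ be the space of finite configurations in $\mathbb{R}^n$ with labels in $Y$, where points labelled by the basepoint are discarded. Sending a configuration to the sum of its subconfigurations of $p$ points defines a natural map from $C_nY$ to the reduced free $\F_p$-vector space on $D_pY$. We regard it as a natural transformation
\[
C_nY \longrightarrow \Omega^\infty(H\F_p \wedge D_pY).
\]
The target is a $p$-excisive functor of $Y$, so this transformation factors through $\mathrm{P}_pC_n$.

By May's approximation theorem~\cite{May}, the natural $H$-map $C_nY \longrightarrow \Omega^n\Sigma^nY$ is an equivalence for connected $Y$. Goodwillie's construction $\mathrm{T}_p$ evaluates a functor only on connected spaces. Hence $\mathrm{P}_pC_n \simeq \mathrm{P}_p\Omega^n\Sigma^n$ on all spaces. We obtain a natural transformation of functors of $\infty$-categories
\[
H \colon \Omega^n\Sigma^nY \longrightarrow \Omega^\infty(H\F_p \wedge D_pY)
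\]
which is defined for all $Y$ and extends the map on $C_nY$. We write $H_\# \colon \widetilde{H}_*(\Omega^n\Sigma^nY) \longrightarrow \widetilde{H}_*(D_pY)$ for the homomorphism induced by its $\F_p$-linear adjoint.

Now take $Y = G_+$, with $G$ as in Section~\ref{sec:hw}. By naturality, $H$ is a map of pointed $G$-spaces $\Omega^nF \longrightarrow \Omega^\infty M$, where
\begin{equation}\label{eq:M}
F = S^n \wedge G_+, \qquad M = H\F_p \wedge (\Conf_p \times_{\Sigma_p} G^p)_+
\end{equation}
and $G$ acts diagonally on $G^p$. We regard $\xi_i$ as an element of $\pi_{b_i}\Omega^nF$.

\begin{lemma}\label{lem:hopf}
The class $H_*(\xi_i) \in \pi_{b_i}M$ is non-zero, while $x_i \cdot \pi_0M = 0$.
\end{lemma}

\begin{proof}
Fix a point of $\Conf_p$, and let $w \in \pi_{b_i}M$ be the image of $x_i \otimes 1 \otimes \cdots \otimes 1 \in H_*(G^p)$. Sending a configuration to the formal sum of its labels takes $w$ to $x_i \in H_*(G)$, so $w \neq 0$.

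The group $\pi_0M$ is generated by the class of a point. Since $x_i$ is primitive, it sends this class to a sum of $p$ terms, with $x_i$ in each of the $p$ positions in turn. As $\Conf_p$ is connected, each term equals $w$, and the sum is $pw = 0$.

Let $y \in H_0(\Omega^nF)$ be the class of $\eta(1)$, and let $v = \eta_*(x_i)$. By Lemma~\ref{lem:holonomy}, $H_*(\xi_i) = \pm H_\#(vy^{-1})$. The class $vy^{p-1}$ is represented by configurations of exactly $p$ points, so $H_\#(vy^{p-1}) = w$. We claim that these two values of $H_\#$ agree.

Let $Y'$ be the wedge of $G_+$ and $p$ copies of $S^0$. Let $y_1,\dots,y_p \in H_0(\Omega^n\Sigma^nY')$ be the classes of the new points, and consider
\[
\zeta = vy^{-1}(y_1-1)\cdots(y_p-1).
\]
Collapsing any one of the $p+1$ summands of $Y'$ kills $\zeta$, and hence kills $H_\#(\zeta)$. On the other hand, $D_pY'$ is a wedge of pieces indexed by the set of summands which occur among the $p$ labels. Every piece omits some summand, and is unaffected by collapsing it. Hence $H_\#(\zeta) = 0$.

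Now map $Y'$ to $G_+$ by sending all the new points to $1 \in G$. Since $(y-1)^p = y^p-1$, we obtain $H_\#(vy^{p-1}-vy^{-1}) = 0$. This proves the claim, and so $H_*(\xi_i) = \pm w$.
\end{proof}

\subsection{The obstruction}

\begin{proposition}\label{prop:obstruction}
Let $p$ be a prime which is not invertible in $R$. Suppose that an $L_k$-operad acts naturally on $\Omega^n$, over simply connected $R$-local spaces, with bracket $\lambda \notin pR$. Then $k \leqslant d(p-1)+2$.
\end{proposition}

\begin{proof}
Suppose not. We apply Section~\ref{sec:hw} with $\F = \F_p$,
\[
N = d(p-1)+2, \qquad b = N+n, \qquad a_1 = \cdots = a_N = b+1,
\]
and with $F$ and $M$ as in~\eqref{eq:M}.

We first show that
\begin{equation}\label{eq:vanish}
\pi_{-1}\Gamma(M) = 0 .
\end{equation}
The space $\Conf_p$ is equivariantly equivalent to a finite free $\Sigma_p$-complex of dimension $(n-1)(p-1) = N-2$, see~\cite{BZ}. So $M$ has a finite filtration with quotients $\Sigma^q H\F_p \wedge G^p_+$, where $0 \leqslant q \leqslant N-2$. As a $G$-space, $G^p$ is isomorphic to $G \times G^{p-1}$ with trivial action on the second factor. The homology of $G^{p-1}$ lies in degrees divisible by $b$, so each quotient is a wedge of modules $\Sigma^{q+jb}\F_p[G]$.

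By Proposition~\ref{prop:koszul}, the homotopy of $\Gamma(\F_p[G])$ lies in degree $-N(b+1)$. Hence the homotopy of $\Gamma(M)$ lies in degrees congruent modulo $b$ to one of $-N,\dots,-2$. As $b>N$, this proves~\eqref{eq:vanish}.

Next, we show that the module $K$ of Lemma~\ref{lem:K} is an $n$-fold suspension $\Sigma^nK'$. The spheres $e_{\{i\}}$ desuspend $n$ times, since $b>n+1$. Suppose that the cells $e_J$ with $|J|<|I|$ have been desuspended. The resulting space in degree $I$ is $R$-local and $(b|I|-n-1)$-connected. The desuspended attaching class of $e_I$ should lie in dimension $b|I|+|I|-n-2$, which is at most $2(b|I|-n)-1$. By the Freudenthal theorem it exists, and the induction continues.

The inclusion of $S^n$ in $F$ gives a point of $\Phi(F)$, and hence a module map $U \longrightarrow \Phi(F)$. Restrict this map to $K = \Sigma^nK'$, take the adjoint, and form the composite
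\[
K' \longrightarrow \Omega^n\Phi(F) \simeq \Phi(\Omega^nF) \xrightarrow{\ \Phi(H)\ } \Phi(\Omega^\infty M) \simeq \Omega^n\Phi(\Omega^\infty\Sigma^nM).
\]
The two equivalences hold because $\Phi$ preserves finite limits. Taking the adjoint again gives a class $\theta \in \pi_0\map(K,\Phi M)$. The original map sends the sphere $e_{\{i\}}$ to $\pm\lambda\xi_i$. Therefore $\theta$ sends it to $\pm\lambda H_*(\xi_i) \in \pi_bM$, which is non-zero by Lemma~\ref{lem:hopf}.

The cofibration $K \longrightarrow U \longrightarrow K^+$ gives an exact sequence
\[
\pi_0M = \pi_0\map(U,\Phi M) \longrightarrow \pi_0\map(K,\Phi M) \longrightarrow \pi_{-1}\Gamma(M).
\]
By~\eqref{eq:vanish}, $\theta$ is the image of some $c \in \pi_0M$. By Lemma~\ref{lem:holonomy}, it then sends $e_{\{i\}}$ to $\pm\lambda x_ic$, which is zero by Lemma~\ref{lem:hopf}. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
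The bound is necessary by Lemma~\ref{lem:extend} and Proposition~\ref{prop:obstruction}.

For existence, we construct cellular $L_k$-operads $\cP_k$ and maps $\varphi \colon \cP_k \longrightarrow W$ by induction. Let $\cP_2$ be free on $S^d_R$ in arity $2$, mapping by $\beta$. The space $\cP_2(3)$ is a wedge of three spheres, and $\varphi$ kills the Jacobi sum in its homotopy. We attach $\ell_3$ along this sum, and extend $\varphi$ by a null-homotopy.

Let $4 \leqslant k \leqslant d(p-1)+2$. A multidegree $\alpha$ contributes to $W_{k-3}(k)$ only if
\[
d\sum_i(\alpha_i-1) \leqslant k-3 < d(p-1).
\]
All its entries are then less than $p$, so the order of $\Sigma_\alpha$ is invertible in $R$. By Proposition~\ref{prop:step}, we can arrange that $\varphi(z) = 0$. We attach $\ell_k$ along $z$, and extend $\varphi$ by a null-homotopy.

For $R = \Q$ this applies to every $k$. The value of $\varphi$ on each cell is changed at most once, so the construction yields a natural $L_\infty$-structure.
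\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:correction} and~\ref{cor:integral}]
Let $k = d(p-1)+3$, and apply Proposition~\ref{prop:step} to the map $\cP_{k-1} \longrightarrow W$ just constructed. A multidegree which occurs in $\varphi(z)$ satisfies $\sum(\alpha_i-1) \leqslant p-1$, and has an entry which is at least $p$. So one entry equals $p$, the others equal $1$, and the stem in~\eqref{eq:W} is $0$. Thus $\varphi(z)$ has the stated form. If it were zero, we could attach $\ell_k$ and obtain a natural $L_k$-structure, contradicting Theorem~\ref{thm:main}. This proves Corollary~\ref{cor:correction}.

For Corollary~\ref{cor:integral}, extend the action by Lemma~\ref{lem:extend}, and let $\lambda \in \Z$ be its bracket. By Proposition~\ref{prop:obstruction}, every prime divides $\lambda$.
\end{proof}

\end{document}
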